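\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Purifying a flying particle with a quantum Maxwell demon
and an arbitrary beam splitter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum Maxwell demon can take up the entropy of a flying particle without
exchanging energy with it. Lebedev, Oehri, Lesovik, and Blatter demonstrated
this for one pass through a balanced splitter with two incoming leads. We
consider an arbitrary time-reversal symmetric splitter with $N$ incoming
leads, repeated passes, and demons of any size. We show that a single number,
the spectral diameter $D$ of the scattering matrix, fixes the cost of
purification up to a universal factor. No demon purifies the particle in fewer
than $D/2$ passes, and for $n\ll D$ passes there is a one-bit input that keeps
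nearly all of its entropy. Conversely, $9D$ passes purify every input with
zero error, and $18D$ passes implement a full SWAP or any other joint unitary.
For two incoming leads, we find the minimal output entropy exactly, for every
transmission, number of passes, and state of the demon. For a distributed
coupler, we show that a classical demon with the smallest possible memory is
within a universal factor of the fastest quantum demon.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Maxwell's demon lowers the entropy of a system without doing work on it.
Landauer's principle \cite{landauer} reconciles this feat with the Second Law
by charging the entropy to the demon's memory. Thermodynamics thus limits how
much entropy a demon can take up. It leaves open how many encounters with the
system the demon needs, which depends on the available couplings. In this
paper, we answer this question, up to a universal factor, for demons that
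exchange only phase with a flying particle.

An energy-isolated quantum system can lose entropy only if its evolution is a
non-unital channel \cite{lesovik}. Lebedev, Oehri, Lesovik, and Blatter
\cite{lebedev} found such a channel with the maximal entropy decrease $\ln 2$.
An electron crosses a balanced splitter with two incoming and two outgoing
leads, and it rotates a spin before and after the crossing. The result is a
partial SWAP between electron and spin. Later work has developed this demon
for interacting and for distant qubits \cite{kirsanov,extended}. The balance
of the splitter is essential here: as we will see, a generic scatterer cannot
purify in one pass, whatever the demon.

We therefore allow any number of leads, any scattering matrix $\hat s$, and
repeated passes back and forth through the splitter. Let $n^*$ be the least
number of passes in which some demon turns the chaotic state into a pure one.
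Our main result is
\begin{equation}\label{eq:main}
   D/2\le n^*\le 9D ,
\end{equation}
where
\begin{equation}\label{eq:D}
   D=\sup\bigl\{f_\alpha-f_{\alpha'}:\
   \|\hat g\hat s-\hat s\hat f\|\le 1\bigr\}.
\end{equation}
The supremum runs over pairs of incoming leads $\alpha,\alpha'$ and over real
diagonal matrices $\hat f,\hat g$, and $\|\cdot\|$ is the operator norm. The
constants depend neither on $N$ nor on $\hat s$, and the purification is
exact. The number $D$ is the diameter of the set of leads in Connes' spectral
distance \cite{connes}. The demon of Ref.~[\onlinecite{lebedev}] is the case
$N=2$, $D=2$, $n^*=1$.

Sharp limits on purification are known when all joint unitaries are available
\cite{ticozzi}, when only the norm of the interaction is bounded
\cite{jacobs}, and for a driven qubit with a fixed coupling to an ancilla
\cite{basilewitsch}. In our problem the coupling may be strong but never moves
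the particle, and the bottleneck is the scatterer. Speed limits derived from
commutators or from the transport of populations
\cite{epstein,vu,chambrion} are of the same type as our lower bound. The main
task is to match this bound for every scatterer.

The closest general result comes from quantum query complexity. Building on
the description of algorithms by reduced density matrices \cite{barnum},
Belovs and Yolcu \cite{belovs} used a catalyst state to approach the so-called
adversary bound. Yolcu \cite{yolcu} extended this to control problems in which
the controller can switch the dynamics off. There, a conversion with adversary
bound $A$ is achieved with error $\epsilon$ in $\lceil A/\epsilon^2\rceil$
steps. We borrow this catalyst. Our demon cannot switch the scatterer off, but
we show that time-reversal symmetry supplies both a way to wait and a way to
undo a protocol. Exact amplitude amplification \cite{brassard,hoyer} then
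removes the error at a constant cost. For continuous scattering, we go on to
remove the quantum work space altogether, using Grothendieck's inequality. To
our knowledge, neither Eq.~(\ref{eq:main}) nor this last result has been
obtained before.

In Sec.~\ref{sec:setup}, we define the channel and solve the cases of one pass
and of two incoming leads. Section~\ref{sec:lower} bounds the residual entropy
in terms of the spectral distance, and Sec.~\ref{sec:circuit} constructs the
circuit that matches this bound. In Sec.~\ref{sec:minimal}, we compare
classical and quantum demons in a distributed coupler. We conclude in
Sec.~\ref{sec:summary}.

\section{Entropy reduction in a multi-lead scatterer}\label{sec:setup}

We consider an electron of fixed energy and a reflectionless splitter with
$N\ge2$ leads on each side. A pass from left to right is described by a
unitary matrix $\hat s$ with elements $s_{\beta\alpha}$. By time-reversal
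symmetry, a pass from right to left is described by the transpose $\hat s^T$.
The electron starts on the left and makes $n$ passes, with $\hat s_t=\hat s$
for odd $t$ and $\hat s_t=\hat s^T$ for even $t$. One may think of a splitter
between mirrors, or of a cascade of $n$ copies with alternating orientation.

The demon has $M<\infty$ degenerate levels and starts in a state $\hat r$ that
is uncorrelated with the electron. An electron in lead $\alpha$ rotates the
demon by a unitary $\hat u_{t,\alpha}$, which we are free to choose. We call
\begin{equation}
   \hat C_t=\sum_\alpha|\alpha\rangle\langle\alpha|\otimes\hat u_{t,\alpha}
\end{equation}
a coupling. It transfers no energy and leaves the electron in its lead. The
joint evolution and the electron's channel are
\begin{align}\label{eq:U}
   \hat U&=\hat C_n\hat s_n\hat C_{n-1}\cdots\hat C_1\hat s_1\hat C_0,\\
   \Phi(\hat\rho)&=\Tr_{\rm d}\bigl[\hat U(\hat\rho\otimes\hat r)
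   \hat U^\dagger\bigr].\nonumber
\end{align}
If $\Phi$ sends the chaotic state $\hat\rho_c=\hat 1/N$ to a pure state, it
sends every input to that state, since $\hat\rho\le N\hat\rho_c$. The $N$
orthogonal inputs must then be stored in the demon, so that $M\ge N$. We set
$k_{\rm B}=1$ and write $H[x]=-x\ln x-(1-x)\ln(1-x)$.

Consider first one pass and an incoherent input
$\hat\rho=\sum_\alpha p_\alpha|\alpha\rangle\langle\alpha|$. The element
$\Phi(\hat\rho)_{\beta\beta'}$ is a sum of terms
$p_\alpha s_{\beta\alpha}s^*_{\beta'\alpha}$, each multiplied by the
expectation value of a demon unitary. Hence
\begin{equation}\label{eq:G}
   |\Phi(\hat\rho)_{\beta\beta'}|\le G_{\beta\beta'}
   \equiv\sum_\alpha p_\alpha|s_{\beta\alpha}|\,|s_{\beta'\alpha}|,
\end{equation}
and $\Tr\Phi(\hat\rho)^m\le\Tr\hat G^m$ for all integers $m\ge1$. The output
$\hat G$ is realized by an $N$-level demon that starts in a pure state
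$|0\rangle$, records the incoming lead, and cancels the scattering phases,
\begin{equation}\label{eq:record}
   \hat u_{0,\alpha}|0\rangle=|\alpha\rangle,\quad
   \hat u_{1,\beta}=\sum_\alpha e^{-i\arg s_{\beta\alpha}}
   |\alpha\rangle\langle\alpha|.
\end{equation}
This demon maximizes both the purity and the largest eigenvalue of the output.
For the chaotic input, $\hat G$ is pure only if the matrix of moduli
$|s_{\beta\alpha}|$ has rank one. As its rows and columns are normalized, one
pass suffices if and only if $|s_{\beta\alpha}|^2=1/N$ throughout, i.e., if
$\hat s$ is a complex Hadamard matrix. The Fourier matrix, familiar from qudit
SWAP circuits \cite{garcia}, is an example.

Next, we solve the case $N=2$ for all $n$. We label the right leads such that
$|s_{21}|=\sin\theta$ with $\theta\le\pi/4$, and we start with a pure demon.
Let $\cos\phi$ and $\sin\phi$ be the norms of the components of the joint
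state in leads 1 and 2. Couplings leave $\phi$ unchanged. After a pass, the
first norm is at least $\cos(\phi+\theta)$, so $\phi$ grows by at most
$\theta$. With $\Theta_n=\min(2n\theta,\pi/2)$, and for $n\theta\le\pi/4$, the
inputs $|1\rangle$ and $|2\rangle$ thus lead to Bloch vectors with
$b_1^z\ge\cos\Theta_n$ and $b_2^z\le-\cos\Theta_n$. The chaotic input leads to
${\bf b}=({\bf b}_1+{\bf b}_2)/2$, and the parallelogram law gives
\begin{equation}\label{eq:bloch}
   |{\bf b}|^2\le1-|{\bf b}_1-{\bf b}_2|^2/4\le\sin^2\Theta_n .
\end{equation}
For $n\theta>\pi/4$, the bound $|{\bf b}|\le\sin\Theta_n=1$ is trivial.

A demon qubit attains this bound. It records the incoming lead and then
applies phase shifts conditioned on the record. By choosing the relative phase
before a pass, it can give the first amplitude any modulus between
$\cos(\phi+\theta)$ and $\cos(\phi-\theta)$, for $\phi\le\pi/4$. It therefore
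can advance $\phi$ in steps of $\theta$ and stop at $\pi/4$. The input
$|1\rangle$ ends with positive amplitudes
$[\cos(\Theta_n/2),\sin(\Theta_n/2)]$, and the input $|2\rangle$ ends with the
two amplitudes exchanged. Their mixture has ${\bf b}=(\sin\Theta_n,0,0)$.

Now let $\hat r$ be mixed, with eigenvalues $r_1\ge\dots\ge r_M$ and
$r_{M+1}\equiv0$. We write $\hat r=\sum_j(r_j-r_{j+1})\hat\Pi_j$, where
$\hat\Pi_j$ projects on the first $j$ eigenvectors. The vector ${\bf b}$ is
linear in $\hat r$ and vanishes for $\hat r=\hat 1$. Applying
Eq.~(\ref{eq:bloch}) to $\hat\Pi_j$ and to $\hat 1-\hat\Pi_j$, we get
$|{\bf b}(\hat\Pi_j)|\le\min(j,M-j)\sin\Theta_n$. Summation over $j$ yields
\begin{equation}
   |{\bf b}|\le\kappa\sin\Theta_n,\qquad
   \kappa=\sum_{j\le M/2}(r_j-r_{M+1-j}).
\end{equation}
Equality is reached by running the qubit protocol on each pair of levels
$(j,M+1-j)$, because orthogonal states of a demon qubit produce opposite
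vectors ${\bf b}$. An unpaired level is left uncoupled. The minimal output
entropy for the chaotic input is thus exactly
\begin{equation}\label{eq:two}
   S_{\min}=H\bigl[(1+\kappa\sin\Theta_n)/2\bigr].
\end{equation}
In particular, $n^*=\lceil\pi/(4\theta)\rceil$. The optimum of
Ref.~[\onlinecite{lebedev}] is the point $n=1$, $\theta=\pi/4$, $\kappa=1$.

\section{Spectral distance and residual entropy}\label{sec:lower}

For general $N$, no single angle tracks the demon's progress. Instead, we
assign real coordinates $f_\alpha$ and $g_\beta$ to the left and right leads,
and we require that one pass displace the electron by at most one unit. This
defines the distance
\begin{equation}\label{eq:d}
   d_{\alpha\alpha'}=\sup\bigl\{f_\alpha-f_{\alpha'}:\
   \|\hat g\hat s-\hat s\hat f\|\le1\bigr\},
\end{equation}
and $D=\max d_{\alpha\alpha'}$. Equation~(\ref{eq:d}) is a semidefinite
program in $2N$ variables. It is Connes' distance for the Dirac operator with
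off-diagonal blocks $\hat s$ and $\hat s^\dagger$. The choice $\hat g=0$ shows
that $d_{\alpha\alpha'}\ge2$ for $\alpha\ne\alpha'$. Since the constraint
implies $|s_{\beta\alpha}||g_\beta-f_\alpha|\le1$, the diameter is finite
unless the splitter separates into disconnected parts. In that case $D$ and
$n^*$ are both infinite, and we exclude it from now on.

Take an admissible pair $\hat f,\hat g$, and put $\hat F_t=\hat f$ for even
$t$ and $\hat F_t=\hat g$ for odd $t$. Transposition preserves the norm, so
$\|\hat F_t\hat s_t-\hat s_t\hat F_{t-1}\|\le1$ for all $t$. All couplings
commute with $\hat F_t$. Moving $\hat F_n$ through Eq.~(\ref{eq:U}) one factor
at a time, we find
\begin{equation}\label{eq:comm}
   \|\hat F_n\hat U-\hat U\hat f\|\le n .
\end{equation}
Let $|r\rangle$ be a purification of $\hat r$ and
$|\Psi_\alpha\rangle=\hat U|\alpha\rangle|r\rangle$. Then
$\|(\hat F_n-f_\alpha)\Psi_\alpha\|\le n$. Any unitary $\hat w$ on the demon
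and its purifying partner commutes with $\hat F_n$, and hence
\begin{align}
   (f_\alpha-f_{\alpha'})\langle\Psi_{\alpha'}|\hat w|\Psi_\alpha\rangle
   ={}&\langle\Psi_{\alpha'}|(\hat F_n-f_{\alpha'})\hat w|\Psi_\alpha\rangle
   \nonumber\\
   &-\langle\Psi_{\alpha'}|\hat w(\hat F_n-f_\alpha)|\Psi_\alpha\rangle .
\end{align}
The right side has modulus at most $2n$. By Uhlmann's theorem \cite{uhlmann},
the maximum of $|\langle\Psi_{\alpha'}|\hat w|\Psi_\alpha\rangle|$ over
$\hat w$ is the trace norm
$\|\hat\rho_\alpha^{1/2}\hat\rho_{\alpha'}^{1/2}\|_1$, where
$\hat\rho_\alpha=\Phi(|\alpha\rangle\langle\alpha|)$. We obtain
\begin{equation}\label{eq:fid}
   \|\hat\rho_\alpha^{1/2}\hat\rho_{\alpha'}^{1/2}\|_1
   \le\min(1,2n/d_{\alpha\alpha'}).
\end{equation}

Consider the equal mixture of a set $\mathcal{L}$ of $L$ incoming leads. Its
output is $\hat A\hat A^\dagger$, where $\hat A$ is the row of blocks
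$(\hat\rho_\alpha/L)^{1/2}$. The matrix $\hat A^\dagger\hat A$ has the same
largest eigenvalue $\lambda$, and its norm is at most the largest row sum of
the norms of its blocks. Equation~(\ref{eq:fid}) then gives
\begin{equation}\label{eq:lambda}
   \lambda\le\frac1L\max_{\alpha\in\mathcal{L}}
   \sum_{\alpha'\in\mathcal{L}}\min(1,2n/d_{\alpha\alpha'}),
\end{equation}
with the term $\alpha'=\alpha$ equal to one.

For two leads at distance $D$, the input $\hat\rho$ has entropy $\ln2$ and
$\lambda\le1/2+n/D$. For $n\le D/2$, the output spectrum is therefore
majorized by $(1/2+n/D,\,1/2-n/D)$, and
\begin{equation}\label{eq:residual}
   S[\Phi(\hat\rho)]\ge H[1/2+n/D]
\end{equation}
for every demon. This proves the lower bound in Eq.~(\ref{eq:main}). For
$n\ll D$, at most $2(n/D)^2$ of this entropy can be removed, to leading order.

These bounds can be attained. A Hadamard splitter has $n^*=1$ and hence
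$D=2=2n^*$. For $N=2$, the traceless parts of $\hat f$ and
$\hat s^\dagger\hat g\hat s$ correspond to Bloch vectors along two axes at the
angle $2\theta$. Minimizing over $\hat g$ gives
$\|\hat f-\hat s^\dagger\hat g\hat s\|=|f_1-f_2|\sin(2\theta)/2$, and thus
$D=2/\sin2\theta$. By Eq.~(\ref{eq:two}), the bound (\ref{eq:residual}) is
then an equality for $n=1$, a pure demon, and every transmission. On the other
hand, $n^*/D\to\pi/4$ for $\theta\to0$, so that Eq.~(\ref{eq:main}) cannot be
replaced by a strict proportionality.

\section{Quantum circuit for complete purification}\label{sec:circuit}

We now prove the upper bound. Fix $R\ge2$ and put
\begin{equation}\label{eq:k}
   k=\lfloor3R/2\rfloor-2\ge1 .
\end{equation}
We show that a demon can move the electron from lead $\alpha$ to any lead
$\alpha'$ with $d_{\alpha\alpha'}\le R$, with certainty, in exactly $6k\le9R$
passes. For this purpose the demon uses a work register in a pure state
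$|0\rangle$. The construction has three steps.

i) \textit{Linked populations.} A coupling rotates each component
$\langle\alpha|\Psi\rangle$ of a joint pure state independently. It thus can
map $|\Psi\rangle$ to any state with the same populations
$p_\alpha=\|\langle\alpha|\Psi\rangle\|^2$. We call left populations $p$ and
right populations $q$ linked, $p\sim q$, if there is a matrix $\hat Z\ge0$
with
\begin{equation}\label{eq:link}
   \diag\hat Z=p,\qquad\diag(\hat s\hat Z\hat s^\dagger)=q .
\end{equation}
We allow unnormalized populations, so links can be added and rescaled.

If $p\sim q$, the demon can convert $p$ into $q$ in a forward pass by first
preparing a purification of $\hat Z$. It can also convert $q$ into $p$ in a
backward pass. Indeed, $\hat Z'=(\hat s\hat Z\hat s^\dagger)^T$ has the
diagonal $q$, and
\begin{equation}
   \hat s^T\hat Z'(\hat s^T)^\dagger=\hat Z^T
\end{equation}
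has the diagonal $p$. A chain of links can therefore be followed in either
direction. A work register with $\lfloor\sqrt{2N-1}\rfloor$ levels is enough
for this, see Appendix~\ref{app:dual}.

A fictitious backward pass with $\hat s^\dagger$ connects exactly the same
pairs of populations, since it maps $\hat s\hat Z\hat s^\dagger$ to $\hat Z$.
Hence we may design the circuit with $\hat s$ and $\hat s^\dagger$, and with a
register of any size. Its action on the given initial state defines a chain of
links, which the physical device can follow in the same number of passes.

ii) \textit{Catalytic transfer.} Let $e_\alpha$ denote unit population in lead
$\alpha$. A round trip can leave $e_\alpha$ unchanged, because
$e_\alpha\sim(|s_{\beta\alpha}|^2)_\beta$. This settles the case
$\alpha'=\alpha$. For $\alpha'\ne\alpha$, duality provides a Hermitian matrix
$\hat X$ with
\begin{equation}\label{eq:X}
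   \diag\hat X=e_\alpha-e_{\alpha'},\qquad
   \diag(\hat s\hat X\hat s^\dagger)=0,
\end{equation}
and $\|\hat X\|_1=d_{\alpha\alpha'}$, see Appendix~\ref{app:dual}. We split
$\hat X=\hat X_+-\hat X_-$ into its positive and negative parts. Each has
trace $d_{\alpha\alpha'}/2$. Define
\begin{equation}
   c=\diag\hat X_+-e_\alpha=\diag\hat X_--e_{\alpha'} .
\end{equation}
The first expression is non-negative outside $\alpha$, and the second is
non-negative outside $\alpha'$. Thus $c\ge0$, with total weight
$W=d_{\alpha\alpha'}/2-1$. Equation~(\ref{eq:k}) ensures that $k\ge3W$.

By Eq.~(\ref{eq:X}), $e_\alpha+c$ and $e_{\alpha'}+c$ are linked to the same
right populations. One round trip hence moves one unit of population from
$\alpha$ to $\alpha'$ and returns the catalyst $c$. Further units in $\alpha$
or $\alpha'$ can wait meanwhile. After $k$ round trips, we have achieved
\begin{equation}\label{eq:cat}
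   P=\frac{ke_\alpha+c}{k+W}\ \longrightarrow\
   P'=\frac{ke_{\alpha'}+c}{k+W}.
\end{equation}
So there is a unitary circuit $\hat V$ with $2k$ passes that maps
$\sum_\gamma\sqrt{P_\gamma}\,|\gamma,0\rangle$ to
$\sum_\gamma\sqrt{P'_\gamma}\,|\gamma,0\rangle$.

The actual initial state $|A\rangle=|\alpha,0\rangle$ contains no catalyst.
However, it makes an angle of at most $\chi$ with the first of these vectors,
where $\cos^2\chi=k/(k+W)$. The same holds for $|B\rangle=|\alpha',0\rangle$
and the second vector. The triangle inequality for angles gives
\begin{equation}\label{eq:half}
   \eta\equiv|\langle B|\hat V|A\rangle|\ge\cos2\chi
   =\frac{k-W}{k+W}\ge\frac12 .
\end{equation}

iii) \textit{Removal of the error.} We use one step of amplitude amplification
with adjustable phases \cite{brassard,hoyer}. Let $\hat R_A(\varphi)$ multiply
$|A\rangle$ by $e^{i\varphi}$ and act trivially on its orthogonal complement,
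and likewise for other states. Both $\hat R_A$ and $\hat R_B$ are couplings.
With $|\tilde B\rangle=\hat V^\dagger|B\rangle$, we have
\begin{equation}
   \langle A|\hat R_{\tilde B}(\varphi)|A\rangle
   =1-\eta^2+\eta^2e^{i\varphi}.
\end{equation}
The modulus of this number covers the interval $[|1-2\eta^2|,1]$, which
contains $\eta$ whenever $1/2\le\eta\le1$. We choose $\varphi$ such that the
modulus equals $\eta$. Then $\hat R_{\tilde B}(\varphi)|A\rangle$ and
$|\tilde B\rangle$ lie in one plane with $|A\rangle$ and have overlaps of
equal modulus with it. A suitable $\hat R_A(\varphi')$ maps the first to the
second, up to a phase. Therefore
\begin{equation}\label{eq:amp}
   \hat V\hat R_A(\varphi')\hat V^\dagger\hat R_B(\varphi)\hat V|A\rangle
   \propto|B\rangle .
\end{equation}
Both $\hat V$ and $\hat V^\dagger$ consist of $k$ round trips, each with
$\hat s$ followed by $\hat s^\dagger$. Equation~(\ref{eq:amp}) thus defines a
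chain of $6k$ links from $e_\alpha$ to $e_{\alpha'}$, as claimed.

To assemble the demon, we take $R=D$ and fix a target lead $\alpha_0$. We add
an $N$-level register that records the incoming lead as in
Eq.~(\ref{eq:record}). Conditioned on the record $\alpha$, the couplings
follow the chain from $e_\alpha$ to $e_{\alpha_0}$. The last coupling resets
the work register, whose state is known, and removes the phase. By linearity,
an arbitrary electron state $|\psi\rangle$ undergoes the transformation
\begin{equation}\label{eq:swap}
   |\psi\rangle\,|0\rangle_{\rm rec}|0\rangle_{\rm work}\ \longrightarrow\
   |\alpha_0\rangle\,|\psi\rangle_{\rm rec}|0\rangle_{\rm work}.
\end{equation}
This takes at most $9D$ passes and a demon with
$N\lfloor\sqrt{2N-1}\rfloor$ levels, and it completes the proof of
Eq.~(\ref{eq:main}). The electron's entropy now resides in the record, in
agreement with the Second Law.

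Following the chains backwards and then erasing the record inverts
Eq.~(\ref{eq:swap}). In between, the demon may apply any unitary to the record
and a further register. Every joint unitary on the electron and that register
can thus be realized exactly in at most $18D$ passes, with the record and the
work register returned to $|0\rangle$. This includes every channel on the
electron, as well as the full SWAP with a register in an arbitrary state. The
SWAP needs at least $D/2$ passes, since it can purify. Up to a constant
factor, purification is therefore as costly as any task the demon can perform.

The same geometry governs the partial purification of the chaotic state. Let
$\lambda_n$ be the largest output eigenvalue attainable in $n$ passes. Let
$\nu(R)$ be the largest fraction of the left leads that lie within distance
$R$ of one of them. Collecting such a ball in its center, and using
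Eq.~(\ref{eq:lambda}) for the converse, we obtain
\begin{equation}\label{eq:ball}
   \nu(n/9)\le\lambda_n\le\nu(R)+2n/R\qquad\text{for all }R>0 .
\end{equation}
For $n/9<2$, the left inequality is just $\lambda_n\ge1/N$.

The diameter is often easy to estimate. The columns of
$\hat g\hat s-\hat s\hat f$ obey
$\sum_\beta|s_{\beta\alpha}|^2(g_\beta-f_\alpha)^2\le1$. Together with
$(f_\alpha-f_{\alpha'})^2\le2(g_\beta-f_\alpha)^2+2(g_\beta-f_{\alpha'})^2$,
this gives
\begin{equation}\label{eq:overlap}
   d_{\alpha\alpha'}\le2\Bigl[\sum_\beta
   \min\bigl(|s_{\beta\alpha}|^2,|s_{\beta\alpha'}|^2\bigr)\Bigr]^{-1/2}.
\end{equation}
If the transmission patterns of any two leads overlap by a fixed amount, $n^*$
is bounded independently of $N$. A different example is the Grover matrix
$s_{\beta\alpha}=2/N-\delta_{\beta\alpha}$ with $N\ge4$. Here
Eq.~(\ref{eq:overlap}) gives $D\le\sqrt N$, while
$\hat f=\hat g\propto|\alpha\rangle\langle\alpha|$ gives
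$D\ge N/(2\sqrt{N-1})$. Thus $n^*$ is of order $\sqrt N$, although an
incoherent electron needs of order $N$ passes to change its lead.

\section{Minimal demon in a distributed coupler}\label{sec:minimal}

The above demon has a quantum work register in addition to its record. We now
show that this register is dispensable when the scattering is continuous. Let
the electron travel along $N$ tunnel-coupled channels, so that its channel
state evolves with $e^{-i\hat ht}$ during the time of flight $t$ ($\hbar=1$).
The matrix $\hat h$ is real and symmetric and connects all channels, but is
otherwise arbitrary. Couplings may be inserted anywhere along the way. We
define
\begin{equation}
   d^h_{\alpha\alpha'}=\sup\bigl\{f_\alpha-f_{\alpha'}:\
   \|[\hat h,\hat f]\|\le1\bigr\}
\end{equation}
and $D_h=\max d^h_{\alpha\alpha'}$. Since
$\|[\hat f,e^{-i\hat ht}]\|\le t\,\|[\hat h,\hat f]\|$,
Eqs.~(\ref{eq:comm})--(\ref{eq:residual}) hold with $n$ replaced by the total
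time $T$ and $d$ by $d^h$. No demon purifies in a time below $D_h/2$.

Our minimal demon records the initial channel and afterwards only applies
kicks, i.e., diagonal phase shifts, conditioned on the record. It has $M=N$
levels, the least possible number. It is also classical, in the sense that its
record may be replaced by the outcome of a measurement. We have to show that
kicks alone can transfer the electron from $\alpha$ to $\alpha'$.

Let $R>0$ and $d^h_{\alpha\alpha'}\le R$, and put $W=1.05R$. According to
Appendix~\ref{app:dual}, there is a matrix $\hat X>0$ with trace $W$ and
\begin{equation}\label{eq:current}
   2\sum_\gamma h_{\beta\gamma}\,{\rm Im}\,X_{\gamma\beta}
   =\delta_{\beta\alpha'}-\delta_{\beta\alpha}.
\end{equation}
With constants $K$ and $k$ to be fixed below, we prescribe the populations
\begin{equation}
   P(t)=(k-t/K)\,e_\alpha+(t/K)\,e_{\alpha'}+\diag\hat X
\end{equation}
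for $0\le t\le Kk$. The amplitudes $a_\beta=\sqrt{P_\beta}$ are strictly
positive, and by Eq.~(\ref{eq:current}) they obey
\begin{equation}\label{eq:ode}
   \dot a_\beta=\frac1K\sum_\gamma h_{\beta\gamma}Q_{\gamma\beta}\,a_\gamma,
   \qquad Q_{\gamma\beta}=\frac{{\rm Im}\,X_{\gamma\beta}}{a_\beta a_\gamma}.
\end{equation}
On the other hand, a pure state $\psi_\beta=z_\beta a_\beta$ with phases
$|z_\beta|=1$ changes its moduli at the rate
\begin{equation}\label{eq:pure}
   \dot a_\beta=\sum_\gamma h_{\beta\gamma}\,
   {\rm Im}(z_\gamma z_\beta^*)\,a_\gamma .
\end{equation}
We want to reproduce Eq.~(\ref{eq:ode}) by switching rapidly between phase
patterns $z$.

This is possible by Grothendieck's theorem with Krivine's bound
\cite{krivine,pisier}, which we use in the following form. Let
$K\ge\pi/[2\ln(1+\sqrt2)]=1.782\ldots$, and let ${\bf x}_\gamma,{\bf y}_\beta$
be finitely many real vectors of norm at most one. Then there are random signs
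$\sigma_\gamma,\sigma'_\beta=\pm1$ with
${\bf x}_\gamma\cdot{\bf y}_\beta=K\langle\sigma_\gamma\sigma'_\beta\rangle$
for all $\gamma,\beta$.

We write $X_{\gamma\beta}=\langle\xi_\beta|\xi_\gamma\rangle$ with
$\|\xi_\beta\|^2=X_{\beta\beta}\le a_\beta^2$. Then $Q_{\gamma\beta}$ is the
real scalar product of $\xi_\gamma/a_\gamma$ and $i\xi_\beta/a_\beta$, so the
theorem applies. Because $\hat h$ is real, only the imaginary part of $\hat X$
has entered, and $Q$ is antisymmetric. Hence
\begin{equation}\label{eq:groth}
   \frac{Q_{\gamma\beta}}K
   =\frac12\langle\sigma_\gamma\sigma'_\beta-\sigma_\beta\sigma'_\gamma\rangle
   =\langle{\rm Im}(z_\gamma z_\beta^*)\rangle ,
\end{equation}
with the phases $z_\beta=(\sigma'_\beta+i\sigma_\beta)/\sqrt2$.
Equation~(\ref{eq:ode}) is thus an average of Eq.~(\ref{eq:pure}) over
finitely many patterns. As shown in Appendix~\ref{app:kicks}, a finite product
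$\hat V$ of kicks and free evolutions, of total duration $Kk$, then maps
$a(0)$ arbitrarily close to $a(Kk)$.

We choose $K=1.79$ and $k=17R/(3K)$, so that $k>3W$. The argument leading to
Eq.~(\ref{eq:half}) now has a strict margin, which absorbs the small error of
$\hat V$. Thus $|\langle\alpha'|\hat V|\alpha\rangle|\ge1/2$, and
Eq.~(\ref{eq:amp}) gives an exact transfer. The operators $\hat R_A$ and
$\hat R_B$ are kicks. The inverse $\hat V^\dagger$ is needed only on one known
vector $\psi$, and
\begin{equation}
   \hat V^\dagger\psi=(\hat V^T\psi^*)^* .
\end{equation}
The complex conjugation of a known vector is a kick. Since $\hat h$ is
symmetric, $\hat V^T$ is the sequence $\hat V$ taken in reverse order. The
exact transfer therefore takes the time $3Kk=17R$, also for $\alpha'=\alpha$.

With $R=D_h$, all inputs arrive in a common channel at the same time. The
shortest purification times (infima) for arbitrary quantum demons and for
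minimal classical demons thus obey
\begin{equation}\label{eq:classical}
   D_h/2\le T_{\rm qu}\le T_{\rm cl}\le17D_h .
\end{equation}
Neither a larger memory nor coherent feedback can gain more than a factor of
34, for any number of channels and any geometry of the coupler.

The result also has a form that involves no demon. A perfect transfer
$\alpha\to\alpha'$ implies
$|\langle\alpha'|[\hat f,\hat U]|\alpha\rangle|=|f_\alpha-f_{\alpha'}|$, which
is at most $T$ for every admissible $\hat f$. In any real tight-binding
network controlled by on-site phase kicks, the shortest time for perfect state
transfer therefore lies between $d^h_{\alpha\alpha'}$ and
$17\,d^h_{\alpha\alpha'}$.

\section{Summary and conclusion}\label{sec:summary}

We have determined how the power of an energy-conserving demon depends on the
scatterer at its disposal. The complete purification in one pass found in
Ref.~[\onlinecite{lebedev}] extends precisely to the complex Hadamard
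matrices. For two incoming leads, Eq.~(\ref{eq:two}) gives the optimum for
every splitter, number of passes, and demon state. For a general reciprocal
splitter, the spectral diameter $D$ sets the number of passes needed to remove
a fixed fraction of the most resistant bit, to purify every input exactly, and
to execute a full SWAP. In a distributed coupler, a classical demon with $N$
levels works on the same scale as the best quantum demon.

Several points remain open. We do not claim that the constants 9 and 17 are
optimal. For discrete passes, we have not shown that $N$ demon levels suffice
for of order $D$ passes. Our upper bounds rely on time reversal, so they do
not cover a cascade of identical chiral splitters with $N>2$. Finally, our
results concern the demon's channel and leave aside the efficiency of heat
engines built on it.

\appendix

\section{Catalyst matrices and the work register}\label{app:dual}

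We derive Eqs.~(\ref{eq:X}) and (\ref{eq:current}) from the Hahn--Banach
theorem, following the dual description of the spectral distance by D'Andrea
and Martinetti \cite{dandrea}. On the real space of Hermitian matrices of the
form $\hat f-\hat s^\dagger\hat g\hat s$, consider the linear functional with
value $f_\alpha-f_{\alpha'}$. It is well defined, since $d_{\alpha\alpha'}$ is
finite, and its norm is $d_{\alpha\alpha'}$ by Eq.~(\ref{eq:d}). It extends
with the same norm to all Hermitian matrices. Hence there is a Hermitian
$\hat X$ with $\|\hat X\|_1=d_{\alpha\alpha'}$ and
\begin{equation}
   \Tr\bigl[\hat X(\hat f-\hat s^\dagger\hat g\hat s)\bigr]
   =f_\alpha-f_{\alpha'}
\end{equation}
for all $\hat f,\hat g$. Setting first $\hat g=0$ and then $\hat f=0$ gives
Eq.~(\ref{eq:X}).

The same argument, applied to the functional
$i[\hat h,\hat f]\mapsto f_{\alpha'}-f_\alpha$, provides a Hermitian $\hat Y$
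with $\|\hat Y\|_1=d^h_{\alpha\alpha'}$ and
$\diag(-i[\hat h,\hat Y])=e_{\alpha'}-e_\alpha$. For real $\hat h$, this is
Eq.~(\ref{eq:current}) with $\hat Y$ in place of $\hat X$. Let $\hat Y_\pm$ be
the positive and negative parts of $\hat Y$, and put
\begin{equation}
   \hat X=\hat Y_++\hat Y_-^T+\frac{W-d^h_{\alpha\alpha'}}{N}\,\hat 1 .
\end{equation}
This matrix is strictly positive, has trace $W$, and has the same imaginary
part as $\hat Y$.

The size of the work register follows from the standard rank bound for
semidefinite programs \cite{pataki}. The solutions $\hat Z\ge0$ of
Eq.~(\ref{eq:link}) form a compact convex set. It is defined by at most $2N-1$
independent real linear conditions, as both diagonals have the same sum. Take
an extreme point of rank $m$. If $m^2>2N-1$, some nonzero Hermitian
$\hat\Delta$ supported on the range of $\hat Z$ satisfies the homogeneous
conditions. Then $\hat Z\pm\epsilon\hat\Delta$ are solutions for small
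$\epsilon$, which contradicts extremality. Thus $m\le\sqrt{2N-1}$, and both
$\hat Z$ and $\hat Z'$ can be purified with an $m$-level register.

\section{Convergence of the kick sequence}\label{app:kicks}

We write Eqs.~(\ref{eq:ode}) and (\ref{eq:pure}) as $\dot a=\Gamma(t)a$ and
$\dot a=\Gamma^za$. By Eq.~(\ref{eq:groth}),
$\Gamma(t)=\sum_zw_z(t)\Gamma^z$, with probabilities $w_z(t)$ on at most $4^N$
patterns. The prescribed amplitudes satisfy $a_\beta(t)\ge\mu$ for some
$\mu>0$, and $\Gamma(t)$ is smooth.

Divide $[0,Kk]$ into intervals of length $\tau$. In the interval starting at
$t_j$, go through the patterns in turn. For each $z$, kick the phases of the
current state to $z$ and let it evolve for the time $\tau_z=w_z(t_j)\tau$. The
state is known at every stage, so this defines a fixed sequence of unitaries.
As long as the current moduli $\tilde a_\beta$ exceed $\mu/2$, such a step
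changes them into
\begin{align}
   &\Bigl|z_\beta\tilde a_\beta-i\tau_z\sum_\gamma h_{\beta\gamma}
   z_\gamma\tilde a_\gamma\Bigr|+O(\tau_z^2)\nonumber\\
   &\qquad=\tilde a_\beta+\tau_z(\Gamma^z\tilde a)_\beta+O(\tau_z^2).
\end{align}
One interval thus maps $\tilde a$ to
$\tilde a+\tau\Gamma(t_j)\tilde a+O(\tau^2)$, uniformly in $j$.

The error $\epsilon_j=\|\tilde a(t_j)-a(t_j)\|$ starts from zero and obeys
$\epsilon_{j+1}\le(1+C\tau)\epsilon_j+C\tau^2$, with $C$ independent of $j$
and $\tau$. Hence $\epsilon_j\le\tau\,e^{CKk}$. For small $\tau$, this also
keeps all moduli above $\mu/2$, by induction. A final kick makes the
amplitudes positive, so that $\hat Va(0)=a(Kk)+O(\tau)$. The constant $C$
affects only the number of kicks and does not enter their total duration.

\end{document}
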